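# The Hausdorff limit of cubic slices under parabolic implosion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal C_\lambda$ be the connectedness locus of the family $\lambda z+az^2+z^3$, $a\in\mathbb C$. R. Zhang showed that, as $\lambda_n\to1$ with Lavaurs phase $\tau$, parameters for which a critical point escapes under the Lavaurs map disappear in the limit. We prove that when $\operatorname{Im}\tau>0$ nothing else disappears from $\mathcal C_1$: the sets $\mathcal C_{\lambda_n}$ converge in the Hausdorff metric to the non-escaping locus of the Lavaurs family, and the bifurcation loci converge to its boundary. For real $\tau$ we prove two-sided bounds. No form of density of hyperbolicity is assumed.

## 1. Results

Let $f_{\lambda,a}(z)=\lambda z+az^2+z^3$, and let $\mathcal C_\lambda$ be the set of $a$ for which the Julia set is connected. For $|\lambda|\le1$ these sets are compact, full and uniformly bounded, and $\partial\mathcal C_\lambda$ is the bifurcation locus.

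A sequence $\lambda_n=e^{2\pi i\alpha_n}\to1$ with $|\lambda_n|\le1$ has *phase* $\tau$ if $N_n-1/\alpha_n\to\tau$ for some integers $N_n\to+\infty$. In that case
$$\operatorname{Re}\frac1{1-\lambda_n}\to\frac12+\frac{\operatorname{Im}\tau}{2\pi}.$$
So $\operatorname{Im}\tau\ge0$, and $\operatorname{Im}\tau>0$ means that $\lambda_n$ approaches $1$ along a horocycle inside the unit disc.

Write $f_a=f_{1,a}$. Let $K_a$ be its filled Julia set and $B_a$ the whole parabolic basin of $0$. For $a\ne0$ let $\phi_a:B_a\to\mathbb C$ be the attracting Fatou coordinate and $\psi_a:\mathbb C\to\mathbb C$ the repelling Fatou parametrization. Normalize them by $\phi_a\psi_a(w)=w+o(1)$ as $\operatorname{Im}w\to+\infty$. The Lavaurs map is $L_a=\psi_a(\phi_a+\tau)$.

A point $z$ *escapes* if $L_a^k(z)$ is defined and lies outside $K_a$ for some $k\ge0$. Put
$$\mathcal C^\tau=\{0\}\cup\{a\ne0:\text{ no critical point of }f_a\text{ escapes}\}.$$
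This is a compact subset of $\mathcal C_1$.

**Previous results.** Lavaurs and Douady described limits of Julia sets by means of Lavaurs maps [La, Do]. In parameter space, Buff, Écalle and Epstein described limits of degenerate parabolic quadratic rational maps [BEE]. The problem of describing the enrichment of the cubic slices was raised in [CEP].

The best result I know on this problem is due to Zhang [Z2]. Let $\mathcal K_\lambda\subset\mathcal C_\lambda$ be the central part defined in [Z1], and let $\mathbf{Esc}=\operatorname{int}\mathcal K_1\setminus\mathcal C^\tau$. Theorem A of [Z2] proves
$$\mathbf{Esc}\subset\mathcal K_1\setminus\limsup\mathcal K_{\lambda_n}\tag{1}$$
and uniformizes the components of $\mathbf{Esc}$. Theorem B describes the components of the first level. These results bound the limit from above only.

**Theorem 1.** For every phase $\tau$,
$$\partial\mathcal C^\tau\subset\liminf\partial\mathcal C_{\lambda_n}\qquad\text{and}\qquad\limsup\mathcal C_{\lambda_n}\subset\mathcal C^\tau .$$

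The second inclusion is the argument behind (1). The first inclusion and the following two statements are new.

**Theorem 2 (main theorem).** If $\operatorname{Im}\tau>0$, then every compact subset of $\operatorname{int}\mathcal C^\tau$ lies in $\mathcal C_{\lambda_n}$ for all large $n$. Consequently, in the Hausdorff metric,
$$\mathcal C_{\lambda_n}\to\mathcal C^\tau\qquad\text{and}\qquad\partial\mathcal C_{\lambda_n}\to\partial\mathcal C^\tau .$$
In particular $\mathbf{Esc}=\operatorname{int}\mathcal K_1\setminus\lim\mathcal C_{\lambda_n}$.

**Corollary 3.** Let $\lambda_n\to1$ inside a disc of radius less than $1$ that is internally tangent to the unit circle at $1$. Then every subsequential Hausdorff limit of $\mathcal C_{\lambda_n}$ is $\mathcal C_1$, or $\mathcal C^\tau$ with $\operatorname{Im}\tau>0$, or the complex conjugate of such a set.

For real $\tau$ we prove only Theorem 1. We also do not determine the limit of the smaller sets $\mathcal K_{\lambda_n}$. For them (1) is strict, because $f_{\lambda_n,a}$ has a second attracting fixed point when $\operatorname{Re}a^{-2}>1+\operatorname{Im}\tau/2\pi$ and $n$ is large [Z2, §2.2].

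The difficulty in Theorem 2 is that $\operatorname{int}\mathcal C^\tau$ may have non-hyperbolic components, and these have no evident reason to survive perturbation. We show that any such component comes from a quadratic-like map (Proposition 6), and then that it survives.

**Quoted results.** Besides textbook facts we use the following.

**(F1)** [La], [Sh2, §3.2]. The maps $\phi_a,\psi_a$ can be chosen locally holomorphic in $a\neq0$. If $a_n\to a\ne0$ and $m\in\mathbb Z$, then $f_{\lambda_n,a_n}^{N_n+m}\to\psi_a(\phi_a+\tau+m)$ locally uniformly on $B_a$.

**(F2)** [BFMOT, §7.5]. Let $f$ be a polynomial with connected Julia set. Let $X=f(X)\subset J(f)$ be a full continuum that is not a point. Then $X$ contains a fixed point at which no fixed external ray lands.

**(F3)** [Ma]. An analytic circle covering of degree two, without critical points and with all cycles repelling, is expanding.

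**(F4)** If a quadratic-like map with connected Julia set is a limit of quadratic-like maps with disconnected Julia sets, then its Julia set carries no invariant line field. Indeed, the straightenings can be chosen uniformly quasiconformal, so the limit is quasiconformally conjugate to $z^2+c$ with $c$ on the boundary of the Mandelbrot set [DH2, Ch. II]. Such a polynomial has no invariant line field on its Julia set [Mc1, Ch. 4].

## 2. Proof of Theorem 1

**Lemma 4.** Let $\mathcal D\subset\mathbb C^*$ be a disc, and let $u:\mathcal D\to\mathbb C$ be holomorphic with $u(a)\in K_a$ for all $a$. Then $u(a)\in B_a$ for all $a$ or for none.

*Proof.* Suppose $u(b)\in B_b$. The functions $u_m(a)=f_a^m(u(a))$ are locally bounded and tend to $0$ near $b$, hence on $\mathcal D$. So $u(a)\in B_a$ unless some $u_m(a)$ vanishes, which happens for only countably many $a$.

Surround any given parameter by a circle avoiding this countable set. On the circle, $-a\,m\,u_m(a)\to1$ uniformly. By the maximum principle the same holds inside, so no orbit there lands on $0$. ∎

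Let $a\notin\mathcal C^\tau$ and $a_n\to a$. By (F1), an iterate $f_{\lambda_n,a_n}^{kN_n}$ sends a critical point close to a point outside $K_a$. Hence $a_n\notin\mathcal C_{\lambda_n}$ for large $n$. This proves the second inclusion.

Now let $\mathcal D$ be a disc centred at $a_0\in\partial\mathcal C^\tau$, and choose $b\in\mathcal D\setminus\mathcal C^\tau$. Since $b\notin\mathcal C_{\lambda_n}$ for large $n$, it suffices to show that $\mathcal D$ meets $\mathcal C_{\lambda_n}$ for large $n$. Suppose this fails along a subsequence.

As $|\lambda_n|\le1$, some critical orbit of $f_{\lambda_n,a}$ is always bounded. By symmetry $0\in\mathcal C_{\lambda_n}$, so $0\notin\mathcal D$. For $a\in\mathcal D$ exactly one critical point $c_n(a)$ has unbounded orbit. It is holomorphic in $a$, and its escape rate $G_n(a)$ is positive and harmonic. After passing to a subsequence, $c_n$ converges to a critical point $c(a)$ of $f_a$.

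By (F1), $c(b)$ is the escaping critical point of $f_b$, say $L_b^k(c(b))\notin K_b$. Moreover $3^{kN_n}G_n(b)$ has a finite positive limit. By Harnack's inequality, $3^{kN_n}G_n$ is locally bounded above and away from zero on $\mathcal D$.

Hence, along a further subsequence, $f_{\lambda_n,a}^{jN_n}(c_n(a))$ converges to a holomorphic function $u_j(a)$ for $0\le j\le k$. We have $u_j(a)\in K_a$ for $j<k$, and $u_k(a)\notin K_a$. For $j<k$ we have $u_j(b)\in B_b$, so Lemma 4 gives $u_j(a)\in B_a$ on all of $\mathcal D$. Then $u_{j+1}(a)=L_a(u_j(a))$ by (F1). Thus $c(a_0)$ escapes, a contradiction. ∎

## 3. The horn map

From now on $\operatorname{Im}\tau>0$. We often drop the index $a$.

Suppose both critical points $c_1,c_2$ of $f$ lie in $B$. Put
$$\pi(w)=e^{-2\pi iw},\qquad H=\phi\psi+\tau,\qquad W=\pi\psi^{-1}(B)\cup\{0,\infty\},\qquad A=\pi\psi^{-1}(\mathbb C\setminus K_a).$$
The sphere is the disjoint union of $W$, $A$ and $\partial W=\partial A$. The *horn map* $h:W\to\hat{\mathbb C}$ is defined by $h\pi=\pi H$. It fixes $0$ and $\infty$, which have no other preimages. The multiplier at $\infty$ is $e^{2\pi i\tau}$, so $\infty$ is attracting. The usual expansion of the Fatou coordinates gives the multiplier at $0$:
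$$\rho(a)=\exp\bigl(-2\pi i\tau+4\pi^2(1-a^{-2})\bigr).\tag{2}$$
Put $v_j=\pi(\phi(c_j)+\tau)$. Then $c_j$ escapes if and only if the $h$-orbit of $v_j$ enters $A$. We use two more standard facts.

**(F5)** [Ep], see also [BEE]. The map $h$ is of finite type. Its singular values are the asymptotic values $0,\infty$ and the critical values $v_1,v_2$. If $v_1\ne v_2$, its critical points are simple. Every Fatou component eventually leaves $W$ or lands in an attracting or parabolic basin, a Siegel disc or a Herman ring. Fatou's argument applies: for an attracting cycle with nonzero multiplier, the boundary of a maximal linearization disc contains a critical point of the return map.

**(F6)** [Sh2, §3.2]. If $a_n\to a$, the return maps of $f_{\lambda_n,a_n}$ converge to $h_a$ uniformly near $0$ and $\infty$. So if one of these two points is attracting and attracts $v_j$, the corresponding critical orbit of $f_{\lambda_n,a_n}$ is bounded for large $n$.

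Since $f$ is geometrically finite, $J(f)$ is locally connected and has zero area, and the immediate basin $B^*$ is a Jordan domain (see [DH1, Mc2]). The two arcs of $\partial B^*$ at $0$ project to disjoint Jordan curves. These bound the components $W_0\ni0$ and $W_\infty\ni\infty$ of $W$.

The other components of $W$ correspond to non-periodic Fatou components and are simply connected. So $\hat{\mathbb C}\setminus W$ is a locally connected continuum, and in particular is path connected. If $B=B^*$, then $W=W_0\cup W_\infty$ and $A$ is an annulus.

Call a domain $Y\subset\mathbb C^*$ *short* if the components of $\pi^{-1}(Y)$ are bounded.

**Lemma 5.**

(a) A curve $\tilde\gamma\subset\mathbb C$ converges if, for some $j\in\mathbb Z$, the curve $\psi(\tilde\gamma+j)$ converges to a point of $J(f)\setminus\{0\}$.

(b) An $h$-lift of a radial half-line tending to $\infty$ either ends as the local lift at $\infty$, or lands at a point of $\partial W$.

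(c) If $Y$ is short, each component of $h^{-1}(Y)$ is short and relatively compact in $W$.

*Proof.* (a) The map $\psi$ is a covering over the complement of the closure of the postcritical set. This closure meets $J(f)$ only at $0$.

(b) Let $H(\tilde\gamma)$ be a vertical half-line, which we may take free of critical values. For large $j$, the curve $\psi(\tilde\gamma+j)$ lies in the attracting petal and tends to $0$. So for every $j$ it tends to an iterated preimage of $0$. If one of these limits is nonzero, use (a). Otherwise the tails of these curves are successive images under the local inverse of $f$. This determines $\tilde\gamma$, so it is the local lift.

(c) Let $O$ be a bounded disc. An iterate of $f$ maps any component $O'$ of $\phi^{-1}(O)$ into a compact subset of the attracting petal, so $O'\Subset B$. Enclose $\overline{O'}$ in a Jordan domain compactly contained in $B$. That domain contains finitely many postcritical points, so its pullbacks by $f$ have bounded degree.

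Let $Z$ be a component of $\psi^{-1}(O')$. By the shrinking lemma, the pullbacks of $O'$ containing $\psi(Z-j)$ shrink to $0$ as $j\to\infty$. They avoid a small attracting petal, so they are eventually compactly contained in a repelling petal. Hence $Z\Subset\psi^{-1}(B)$. ∎

We treat two situations together.

* **Case P:** $c_1\in B$ and $c_2\in K_a\setminus B$. Put $T=f$, $v=f(c_2)$ and $\mathcal F=B\cup(\hat{\mathbb C}\setminus K_a)$.
* **Case H:** $c_1,c_2\in B$, labelled so that $v_1$ is attracted to $\infty$. Put $T=h$ and $v=v_2$. Let $\mathcal F$ be the set of points whose $h$-orbit enters $A$ or tends to $\infty$.

Put $J=\hat{\mathbb C}\setminus\mathcal F$. A *free cycle* is a cycle of $T$ other than $\infty$ and, in Case P, other than $0$.

**Proposition 6.** Suppose $v\notin\mathcal F$ and all free cycles are repelling. Then $J$ is nowhere dense. If $J$ has positive area, then an iterate of $T$ has a quadratic-like restriction with connected filled Julia set $X\subset J\setminus\{0\}$, and almost every point of $J$ is eventually mapped into $X$.

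Sections 4–6 prove this proposition.

## 4. A puzzle lemma

In this section we assume that $J$ is nowhere dense. This is checked in §5.

A *puzzle* consists of a restriction $g$ of an iterate of $T$ and a bounded open set $V$ with $g^{-1}(V)\subset V$, subject to three conditions below. The *pieces of depth $n$* are the components of $g^{-n}(V)$, and $P_n(z)$ is the one containing $z$. Put
$$K=\bigcap g^{-n}(V),\qquad \hat K=\bigcap\overline{g^{-n}(V)}.$$

**(P1)** All pieces are simply connected, and $\hat K\subset J$.

**(P2)** There is an open set $V^+\subset\mathbb C^*$ containing $(V\cup\hat K)\setminus\{0\}$ with the following property. If $\Delta\subset V^+$ is a simply connected domain, each component of $g^{-1}(\Delta)$ is simply connected and maps properly onto $\Delta$. The degree is $1$, or it is $2$ with critical value $v$.

**(P3)** There is $\kappa>0$ such that each $z\in K\setminus\{0\}$ lies in a simply connected domain $\Delta\subset V\setminus\{0\}$ with the following property. In the hyperbolic metric of $\Delta$, some disc of radius $\kappa$ within distance $1/\kappa$ of $z$ misses $J$.

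If $v\in K$, put $V_n=P_n(v)$ and $X=\bigcap\overline{V_n}$. The nest $(V_n)$ is *periodic* if $g^k(v)\in\bigcap V_n$ for some $k\ge1$. The least such $k$ is its period.

**Lemma 7.** Suppose $K$ has positive area.

(a) The point $v$ lies in $K$ and returns to every $V_n$. Almost every orbit in $K$ eventually visits only those pieces of depth $1$ that meet the orbit of $v$.

(b) Suppose the nest has period $k$ and $0\notin V_n$ for large $n$. Then $g^k:V_{n+k}\to V_n$ has degree two for large $n$, and almost every point of $K$ lands in $\bigcap V_n$.

(c) If $V_{m+\ell}\Subset V_m\not\ni0$ for some $m,\ell$, then the nest is periodic, and $X$ is full and avoids $0$.

(d) If the nest has period $k$, and $X$ is full and avoids $0$, then $X$ is the filled Julia set of a quadratic-like restriction of $g^k$.

The proof of (a)–(c) adapts the area arguments of Branner–Hubbard, McMullen, Lyubich and Shishikura for puzzles [BH, Ly]. Part (d) is a local version of [BOPT, Theorem B].

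*Proof.* **(a)** For $z\in K$ let
$$\nu_s(z)=\#\{1\le j\le s:\ v\in P_{s-j}(g^jz)\}.$$
Call $z$ *wild* if $\nu_s(z)\to\infty$.

Let $z\neq0$. Pull back to $z$ the domain that (P3) provides at $g^sz$. This gives a domain $\Delta_s\subset P_s(z)$ on which $g^s$ has degree at most $2^{\nu_s(z)}$. Put $r_s=\operatorname{dist}(z,\partial\Delta_s)$. Then $r_s\to0$, since $K$ has no interior.

If the degrees are bounded along a subsequence, the Schwarz and Koebe lemmas give discs of radius comparable to $r_s$, at distance $O(r_s)$ from $z$, that miss $J$. Then $z$ is not a density point of $K$. So almost every point of $K$ is wild.

A wild point has wild images and visits pieces of arbitrarily large depth containing $v$. In particular $v\in K$. If $t$ is the first time that $z$ enters $V_s$, then $\nu_{t+s}(z)\le\nu_s(v)+1$. Hence $v$ is wild too, and it returns to every $V_n$ infinitely often.

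We will use the following observation.

$(*)$ If a piece $Y$ of depth $e$ contains $g^tz$ but none of $v,\dots,g^{t-1}v$, then no $j\le t$ contributes to $\nu_{t+e}(z)$.

Indeed, such a $j$ would give $g^{t-j}v\in Y$. For $e=1$ we get $\nu_{t+1}(z)\le1$, which finishes (a).

Fix $n$ with $0\notin V_n$. If $x\in V_n$ first returns to $V_n$ at time $r$, its *return domain* is $P_{n+r}(x)$. Distinct return domains are disjoint. Each maps onto $V_n$ with degree at most two, branched only over $v$. For a return domain $Y$, $(*)$ gives $\nu_{t+e}(z)\le n+1$. Apply this to the first visit of the orbit of $v$ to each return domain, and then to any wild point. We obtain:

$(**)$ The orbit of $v$ visits only finitely many return domains $Y_1,\dots,Y_l$. Every wild orbit eventually visits no others.

**(b)** For large $n$ the only return domain visited by $v$ is $V_{n+k}$. The preimage of $V_{n+jk}$ under $g^k|V_{n+k}$ is connected, so it equals $V_{n+(j+1)k}$. By $(**)$, wild points land in $\bigcap V_n$. If the degree were one, the bounded-degree argument in (a) would show that $\bigcap V_n$ has zero area. So the degree is two.

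**(c)** Pulling back along returns of $v$ gives arbitrarily large $n$ with $V_n\Subset V_{n-\ell}$. So $X=\bigcap V_n$ is full and avoids $0$.

Suppose the nest is not periodic. Choose such an $n$ so large that $0\notin V_{n-\ell}$ and $g^rv\notin V_{n-\ell}$ for $1\le r\le\ell$. Then all return times $r$ to $V_n$ exceed $\ell$. Hence each return domain satisfies
$$P_{n+r}(x)\Subset P_{n+r-\ell}(x)\subset V_n.$$
Let $R:\bigcup Y_i\to V_n$ be the return map. Let $Q_j(x)$ be the component of $R^{-j}(V_n)$ containing $x$, and $d_j(x)$ the degree of $R^j$ on it. Write $Q_j=Q_j(v)$.

Call $j'>j$ a *child* of $j$ if $R^{j'-j}(Q_{j'})=Q_j$ and no intermediate image contains $v$. Then $d_{j'}(v)\le2d_j(v)$, and each index has at most one parent.

Each $j$ has at least two children. One is $j+r$, where $r$ is the first return time of $v$ to $Q_j$ under $R$. For the other, take the least $e\ge1$ with $R^{er}v\notin Q_{j+r}$. It exists, since otherwise the connectedness argument in (b) would make the nest periodic. Let $r'$ be the first return time of $R^{er}v$ to $Q_j$. Its return domain contains no earlier point of the orbit of $v$. So, as in $(*)$, $j+er+r'$ is a child.

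Summing over generations gives $\sum1/d_j(v)=\infty$. Now let the $R$-orbit of $x$ be infinite and visit every $Q_j$, first at time $t_j$. Then $d_{t_j+j}(x)\le2d_j(v)$, and $t_j+j$ is strictly increasing. So $\sum1/d_j(x)=\infty$.

Choose an annulus of modulus $\mu>0$ in $V_n$ surrounding all the $Y_i$. It surrounds the critical values of all iterates of $R$. So $Q_j(x)$ contains an annulus of modulus $\mu/d_j(x)$ surrounding $Q_j(x)\cap R^{-j-1}(V_n)$. By Carleman's inequality, this set has area at most $e^{-4\pi\mu/d_j(x)}\operatorname{area}Q_j(x)$. By induction,
$$\int_{R^{-j}(V_n)}\exp\Bigl(4\pi\mu\sum_{i<j}\frac1{d_i(x)}\Bigr)\,d\mathrm{area}(x)\le\operatorname{area}V_n .$$
So the points with $\sum1/d_j(x)=\infty$ form a null set. By $(**)$ every wild point lands in this set. This contradicts $\operatorname{area}K>0$.

**(d)** For $0<i<k$ the set $X_i=\bigcap_n\overline{P_n(g^iv)}$ avoids $v$, since $v$ is interior to a different piece of large depth. Pull back a small Jordan neighbourhood $\hat V$ of $X$ along the cycle, using (P2). The first step has degree two, and the preimage of $X$ is $X_{k-1}$. The other steps are univalent if $\hat V$ is small. We get a proper map $G=g^k:\hat U\to\hat V$ of degree two with $G^{-1}(X)=X$.

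Uniformize $\hat{\mathbb C}\setminus X$ and reflect. Then $G$ induces an analytic circle covering of degree two without critical points. A non-repelling cycle of this covering would give an open set of points whose $G$-orbits tend to $X$. These points would lie in $J$, because orbits in $\mathcal F$ terminate or tend to $0$ or $\infty$. But $J$ is nowhere dense. So the covering is expanding by (F3), which gives the quadratic-like restriction. ∎

To prove Proposition 6, assume $\operatorname{area}J>0$. It suffices to find a puzzle in which almost every point of $J$ lands in $K$, and the hypothesis of (c) or of (d) holds.

## 5. The first puzzles

### 5.1. Case P

By Sullivan's theorem $J=J(f)$, which is nowhere dense. The fixed points of $f$ are $0$ and $\beta=-a$.

Let $\Pi$ be a closed attracting petal that corresponds to a right half-plane and contains $f(c_1)$ in its interior. Let $V$ be the inside of an equipotential, minus $\Pi$ and the closures of the rays landing at $0$ or $\beta$. Take $g=f$.

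Conditions (P1) and (P2) are clear, $J\setminus K$ is countable, and $\hat K\cap\partial V\subset\{0,\beta\}$. Condition (P3) holds away from these two points by compactness, and near $\beta$ by linearization. It holds near $0$ because, in the repelling Fatou coordinate, $J$ and the rays are invariant under translation and $J$ lies in a horizontal strip.

If $X$ avoids $0$ and $\beta$, then $V_n\Subset V_0$ for some $n$, and (c) applies.

Otherwise, note that near $0$ or $\beta$ the pieces of each depth form a fixed finite number of local sectors, which we call *corners*. They are nested as the depth grows. The map $f$ permutes the corners at $\beta$ and fixes those at $0$. The nest contains a nested sequence of corners, so it is periodic. The period is $1$ if $0\in X$.

The set $X$ is full. Indeed, a bounded complementary component would be a Fatou component, and iterating would give $\partial B^*\subset X\subset\overline{V_1}$. But $B^*\cap f^{-1}(\Pi)$ contains an arc through $c_1$ joining two preimages of $0$. Prolong it by two rays. The resulting curve misses $V_1$, and $\partial B^*$ has points on both sides of it, a contradiction.

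If $0\notin X$, then (d) applies. Suppose $0\in X$. Then $f(X)=X$. By (F2), $\beta\in X$ and the rays at $\beta$ are not fixed. So $V_0$ contains a corner at $\beta$ and also its image. These corners are separated by the rays at $\beta$, a contradiction. This settles Case P.

### 5.2. Case H

The maximal linearization disc at $\infty$ has on its boundary a critical point $c\in W_\infty$, and $h(c)=v_1$. Let $D$ be a slightly smaller linearization disc containing $v_1$.

Join $v_1$ to $\infty$ by an arc in $D$ that ends radially. This arc has two lifts starting at $c$. One ends at $\infty$, and by Lemma 5(b) the other lands on $\partial W$. Let $\gamma$ be the closure of their union. Put
$$V=W\setminus(\overline D\cup\gamma),\qquad g=h .$$
Since $h$ maps $\overline D\cup(\gamma\cap W)$ into $D$, we have $h^{-1}(V)\subset V$ and $\hat K\subset J$. The complement of $V$ is connected, and $h$ has no pole in $V$. So all pieces are simply connected, by the maximum principle. Condition (P2) follows from (F5). The set $J\setminus K$ consists of iterated preimages of $\partial W$, so it has zero area.

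There is no Herman ring. An invariant curve in such a ring would lie in a piece of every depth, and so would the disc it bounds, which would then be in the Fatou set. Hence (F5) shows that $J$ is nowhere dense.

To check (P3), choose $\varepsilon<1$ so that the discs $\mathbb D(y,\varepsilon|y|)$, for $y\in J\setminus\{0\}$, miss $D$. The concentric discs of half the radius each contain a disc of radius comparable to $|y|$ that misses $J$. This follows from compactness and from linearization at the repelling point $0$. Given $z$, take $y=h(z)$ and pull $\mathbb D(y,\varepsilon|y|)$ back to $z$. The pullback lies in $V\setminus\{0\}$ and has degree at most two. This proves (P3).

**Claim.** Every piece of depth $1$ other than $P_1(0)$ is short.

*Proof.* Let $\Lambda_0$ be a path that leaves $0$ radially, runs in $W_0$ to $\partial W_0$, continues outside $V$, and ends radially at $\infty$. It has bounded argument and misses all pieces of depth $0$ other than $W_0$. So those pieces are short, and by Lemma 5(c) so are their preimage components.

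Now lift $\Lambda_0$ by $h$, starting at $0$. The lift stays in $W_0$, so it lands on $\partial W$ by Lemma 5(b). Continue it outside $V$ to $\infty$, as before. The resulting path has bounded argument and meets $h^{-1}(W_0)$ only in $P_1(0)$. So the other components of $h^{-1}(W_0)$ are short. ∎

Suppose the orbit of $v$ meets a piece $Y\ne P_1(0)$ of depth $1$. By recurrence it does so at times $i$ and $i'\ge i+2$. Let $Y'=P_{i'-i+1}(h^iv)$.

By Lemma 5(c), both $Y'$ and $h(Y')$ are relatively compact in $W$. Their closures are mapped outside $D$, so they lie in $V$. Hence $\overline{Y'}\subset h^{-1}(V)$, that is, $Y'\Subset Y$. Pulling back gives $V_{i'+1}\Subset V_{i+1}\not\ni0$, and Lemma 7(c) applies.

## 6. The remaining case

It remains to treat Case H when the orbit of $v$ stays in $P_1(0)$. By Lemma 7(a), almost every orbit in $J$ eventually stays there too. We will construct rays, prove that some of them land, and use them to build two finer puzzles.

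### 6.1. Crosscuts

The piece $P_1(0)$ contains a critical point. Otherwise the branch of $h^{-1}$ fixing $0$ would extend to a neighbourhood of $\overline{W_0}$, with values in $W_0$. Then only $0$ could stay in $P_1(0)$ forever.

This critical point lies over $v$, so $c_2\in B^*$. Likewise $c\in W_\infty$ gives $c_1\in B^*$. Therefore $B=B^*$, and $A$ is the annulus between $W_0$ and $W_\infty$.

Let $C$ be the core curve of $A$, and let $E\supset\overline{W_0}$ be the disc it bounds. Let $E'\subset W_0$ be the component of $h^{-1}(E)$ containing $0$. Put $g=h|E'$.

**Lemma 8.** Every component of $h^{-1}(C)$ in $W_0$ is a crosscut with two distinct endpoints.

*Proof.* The set $\phi^{-1}(\pi^{-1}(C)-\tau)$ consists of one curve $\ell$, on which $f$ acts as a translation, and the iterated preimages of $\ell$. The forward end of $\ell$ tends to $0$. A neighbourhood of a fundamental arc of $\ell$ misses the postcritical set. So the backward images of this arc shrink, and the backward end of $\ell$ tends to a fixed point.

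Suppose that this fixed point is $0$. Then $h^{-1}(C)$ has a closed component mapped with degree one. It bounds a disc about $0$ in $W_0$, or about $\infty$ in $W_\infty$, which is mapped conformally onto the corresponding side of $C$. The first case is impossible because $E'$ contains a critical point. The second would make $\infty$ repelling. So $\ell$ joins $-a$ to $0$.

Let $\tilde\sigma$ be a component of $H^{-1}\pi^{-1}(C)$. Then $\psi(\tilde\sigma+j)=\ell$ for large $j$. If the forward ends of all the curves $\psi(\tilde\sigma+j)$, $j\in\mathbb Z$, tended to $0$, all these curves would equal $\ell$. This is impossible, because $\psi(w+j)\to0$ as $j\to-\infty$, whereas backward orbits in $\ell$ tend to $-a$.

So Lemma 5(a) applies to both ends of $\tilde\sigma$. One endpoint lies over the grand orbit of $0$ and the other over that of $-a$. Their projections are therefore distinct. ∎

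### 6.2. Rays

Each crosscut $\sigma\subset\partial E'$ cuts off from $W_0$ a Jordan domain $O_\sigma$ disjoint from $E'$. By Lemma 8, its *base* $\partial O_\sigma\setminus\overline\sigma$ is a nonempty open arc. The set $W_0\setminus E'$ is the disjoint union of the sets $O_\sigma\cup\sigma$. Let $\Sigma$ be the complement of the bases in $\partial W_0$, and put
$$\Omega_0=\mathbb C\setminus(\overline{W_\infty}\cup E'\cup\Sigma),\qquad\Omega=\bigcup_{k\ge0}g^{-k}(\Omega_0).$$
The set $\Omega$ is open and contains neither $0$ nor $v$. It contains $\mathcal F\cap E$, so it is dense in $E$. Each of its points has a neighbourhood that leaves $E'$ in bounded time.

Foliate the closed annulus $\overline E\setminus W_0$ by arcs from $C$ to $\partial W_0$. Continue the arcs that end on a base across $O_\sigma$ to $\sigma$, so that they foliate $O_\sigma$. Omit the endpoints in $\Sigma$.

Every lift of a leaf to $E'$ starts on a crosscut, so it continues a unique leaf. Repeated lifting foliates $\Omega\cap\overline E$ by disjoint simple curves starting on $C$. We call them *rays*. The map $g$ sends the part of a ray in $E'$ onto a ray, without its initial point.

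The ray segment from a point to $C$ depends continuously on the point. So $\Omega$ deformation retracts onto $C$. It is therefore an annulus, and neither complementary component is a point.

A component of $h^{-1}(\Omega)$ that meets $E'$ covers $\Omega$. Outside $E'$ it consists only of lifts of $A\setminus E$, each contained in some $O_\sigma\cup\sigma$. So it lies in $\Omega$. Thus inverse branches of $g$ continue along all paths in $\Omega$ and do not increase hyperbolic length in $\Omega$.

The next lemma uses area on the quotient torus, in the spirit of Eremenko and Levin [EL].

**Lemma 9.** Let $x$ be a repelling fixed point of an iterate $G$ of $g$. Let $\Omega'$ be $\Omega$, or a simply connected subdomain that agrees with $\Omega$ near $x$. Let $\Delta_0$ be a small linearization disc at $x$, let $\Delta_k=G^{-k}(\Delta_0)$ for the local inverse, and fix $b\in\Omega'\setminus\overline{\Delta_0}$.

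Let $\Gamma_k$ be a shortest hyperbolic geodesic of $\Omega'$ from $b$ to $\overline{\Delta_k}$. Write $d_k$ for its hyperbolic length and $l_k$ for its Euclidean length. If
$$d_{k+1}\le d_k+O(1+l_k),\tag{3}$$
then a periodic ray lands at $x$.

*Proof.* The hyperbolic density of $\Omega'$ is comparable to $1/\operatorname{dist}(\cdot,\partial\Omega')$, and $d_k\to\infty$. Mark points $z_0=b,z_1,\dots$ on $\Gamma_k$ at unit hyperbolic spacing, and put $\delta_i=\operatorname{dist}(z_i,\partial\Omega')$. For a small fixed $\varepsilon$ the discs $\mathbb D(z_i,\varepsilon\delta_i)$ are disjoint. Also $l_k=O(\sum\delta_i)$.

The sum $\sum_{i>M}\delta_i^2$ is at most a constant times the area of the set of points at hyperbolic distance more than $M$ from $b$. This area tends to $0$ as $M\to\infty$. So Cauchy–Schwarz gives $l_k=o(\sqrt{d_k})$. By (3), $\sqrt{d_{k+1}}\le\sqrt{d_k}+o(1)$. Hence
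$$d_k=o(k^2).\tag{4}$$

Suppose every component of $\Omega\cap\Delta_0$ projects injectively to the quotient torus at $x$. Consider the part of $\Gamma_k$ after its last visit to $\partial\Delta_1$. This part, together with its discs, lies in one such component. Measuring area in the metric $|dz|/|z-x|$ gives $\sum(\delta_i/|z_i-x|)^2=O(1)$ over its marked points. Measuring length in the same metric gives
$$k=O\Bigl(1+\sum\frac{\delta_i}{|z_i-x|}\Bigr)=O\bigl(\sqrt{d_k}\bigr).$$
This contradicts (4).

So some path in $\Omega\cap\Delta_0$ joins a point $z$ to $G^{-m}(z)$, with $m\ge1$. Lift this path to the universal cover of $\Omega$. The branch $G^{-m}$ continues to a holomorphic self-map $\Phi$ of the cover, sending the initial point $\tilde z$ of the lifted path to its endpoint. The points $\Phi^j(\tilde z)$ project to $G^{-mj}(z)$, which tend to $x$.

The map $\Phi$ sends lifted rays into lifted rays. So it induces a continuous self-map of the line of their initial points. This map has bounded image, since the rays through one crosscut start in a proper subarc of $C$. It therefore has a fixed point, which gives a periodic ray. By the Schwarz lemma, the successive fundamental segments of this ray stay within bounded hyperbolic distance of the points $G^{-mj}(z)$. So the ray lands at $x$. ∎

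### 6.3. A periodic ray lands at $0$

We verify (3) for $x=0$, $G=g$, $\Omega'=\Omega$ and $b\in C$. Take the part of $\Gamma_k$ after its last visit to $C$, and add a radius of $\Delta_k$. This gives a simple arc $e_k$ from $0$ to $C$ that avoids $v$.

All such simple arcs are homotopic in $\overline E\setminus\{0,v\}$, starting at the puncture $0$, if the other endpoint may slide on $C$. So $e_k$ is homotopic, with fixed ends, to $e_0$ followed by a path that winds $t_k\in\mathbb R$ times around $C$.

Fix disjoint compact arcs joining $0$ and $v$ to $C$, the second one missing $\overline{\Delta_0}$. Any arc in the homotopy class of $e_k$ passes from one of them to the other at least $|t_k|-O(1)$ times. They are a positive distance apart. Hence $|t_k|=O(1+l_k)$.

Lift $e_k$ from $0$, and let $y_k\in\partial E'$ be the endpoint. The lift joins $\overline{\Delta_{k+1}}$ to $y_k$ within $\Omega$, with hyperbolic length at most $d_k$. Lifting the homotopy shows that $y_0$ and $y_k$ are joined by a lift of the path in $C$. That lift has hyperbolic length $O(|t_k|)$. Thus
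$$d_{k+1}\le d_k+O(|t_k|)+\operatorname{dist}_\Omega(b,y_0),$$
which is (3).

By Lemma 9 a cycle of $q\ge1$ rays lands at $0$. It cuts $E$ into $q$ sectors, and $g$ permutes their corners at $0$ cyclically.

The union $V$ of these sectors defines a puzzle for $g$. Indeed $\hat K\cap\Omega=\emptyset$, so $\hat K\subset J$ and $\hat K\cap\partial V=\{0\}$. Condition (P2) holds with $V^+=E\setminus\{0\}$. Condition (P3) follows from compactness and linearization at $0$. Almost every point of $J$ lands in $K$.

If $0\notin X$ for this puzzle, Lemma 7(c) applies. Otherwise every $V_n$ contains the corner of $S=V_0$, and the nest has period $q$. Put $S'=V_q$. The intermediate images of $S'$ lie in other sectors, so they avoid $v$. By Lemma 7(b),
$$F=g^q:S'\to S$$
is proper of degree two, and almost every point of $J$ lands in its non-escaping set. The asymptotic value $0$ lies on $\partial S$, so (d) does not yet apply. We need to cut once more.

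### 6.4. A fixed point of $F$

Map $S$ conformally onto the right half-plane, sending the corner to $\infty$. In this coordinate let $z_1(w),z_2(w)$ be the two $F$-preimages of $w$.

Since $\partial S\setminus\{0\}\subset\Omega$, both branches extend continuously to the imaginary axis. There they satisfy $\operatorname{Re}z_j(w)\ge0$. Also $z_j(w)\ne w$ there, because no point of $\Omega$ is periodic under $g$.

Near $\infty$ one branch, $z_1$, is the local inverse of $g^q$ at $0$. By reflection it extends to a germ that attracts a neighbourhood of $\infty$. So $z_1(w)\sim\mu w$ with $\mu>1$. The other branch stays bounded, since $F$ is injective near the corner.

Apply the argument principle to the holomorphic function
$$\Theta(w)=(z_1(w)-w)(z_2(w)-w)$$
on a large half-disc of radius $r$. On the half-circle $\Theta\sim-(\mu-1)w^2$, so the argument increases by $2\pi+o(1)$.

Along the diameter from $ir$ to $-ir$ the two branches are exchanged, because the half-disc contains the critical value. Each factor stays in the closed right half-plane and does not vanish. One factor begins and ends with argument close to $\pi/2$, and the other with argument close to $-\pi/2$. So the diameter contributes $o(1)$.

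Hence $\Theta$ has a zero, and $F$ has a fixed point $p\in S'$. It is repelling by hypothesis.

### 6.5. The last puzzle

The set $\Omega'=\Omega\cap S$ is a union of rays over an open arc of $C$, so it is simply connected. It avoids $v$. Thus $F$ has two inverse branches $\varphi_\pm:\Omega'\to\Omega'$. For $x=p$ and $G=F$, the Schwarz lemma gives
$$d_{k+1}\le d_k+\max_\pm\operatorname{dist}_{\Omega'}(b,\varphi_\pm(b)).$$
By Lemma 9 a periodic ray lands at $p$.

This ray is not fixed by $F$. Since $z_1$ and $z_2$ are exchanged along $\partial S$, one of $\varphi_\pm$ agrees with the local inverse at $0$ near one side of the corner, and the other does so near the other side. So the iterates of each tend to $0$ on an open set, hence on all of $\Omega'$. A fixed ray would be invariant under one of them, and would land at $0$.

So a cycle of $m\ge2$ rays lands at $p$ and cuts $S$ into $m$ sectors. Their union defines a puzzle for $F$, with $V^+=S$ and $\hat K\cap\partial V\subset\{0,p\}$. Condition (P3) follows from compactness and linearization at these two points.

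Let $V_0$ now be the new sector containing $v$. The set $F^{-1}(V_0)$ is connected and contains a corner at $p$ of a different sector. So it is disjoint from $V_0$. Hence $V_0$ does not contain the corner at $0$, which $F$ preserves. Thus $\overline{V_0}$ is a closed Jordan disc avoiding $0$.

If $p\notin X$, Lemma 7(c) applies. If $p\in X$, the nest contains a corner at $p$ and has period $m$. The sets $\overline{V_{jm}}$ are then pullbacks of $\overline{V_0}$ with no branching on the boundary, so they are closed Jordan discs. Hence $X$ is full and avoids $0$, and Lemma 7(d) applies.

This completes the proof of Proposition 6. ∎

## 7. Proof of Theorem 2

Call $a_0$ *persistent* if some neighbourhood of it lies in $\mathcal C_{\lambda_n}$ for all large $n$. It suffices to show that all but countably many points of $\operatorname{int}\mathcal C^\tau$ are persistent. Any other interior point is then surrounded by a circle of persistent points, and $\mathcal C_{\lambda_n}$ is full.

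Discard $a=0$ and the parameters with a relation $f_a^i(c_1)=f_a^j(c_2)$. Each relation is algebraic, and it fails for large $a$, where exactly one critical orbit is unbounded. So we discard countably many parameters.

Let $a_0\in\operatorname{int}\mathcal C^\tau$ be a remaining parameter, and suppose it is not persistent. Along a subsequence there are $a_n\to a_0$ with $a_n\notin\mathcal C_{\lambda_n}$. Put $f_n=f_{\lambda_n,a_n}$. For large $n$ we have $|\lambda_n|<1$, so:

$(\dagger)$ one critical orbit of $f_n$ tends to $0$, and the other tends to $\infty$.

Let $\mathcal D\subset\mathcal C^\tau$ be a small disc about $a_0$. By Lemma 4, we are in Case P throughout $\mathcal D$ or in Case H throughout $\mathcal D$.

In Case H we transfer local dynamics from $h$ to $f_n$ as follows. A restriction of $h^k$ that maps one subdomain of a Jordan disc in $\mathbb C^*$ to another lifts to $H^k+m$, for some $m\in\mathbb Z$. Translate the lifted disc far to the left, so that $\psi$ is univalent on it. Then $\psi$ conjugates $H^k+m$ to
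$$\psi\bigl(\phi\circ L^{k-1}+\tau+m\bigr)=\lim_nf_n^{kN_n+m}.\tag{5}$$

**Step 1. At $a_0$ there is no attracting free cycle, and $v(a)\notin\mathcal F_a$ for all $a\in\mathcal D$.**

An attracting free cycle in $\mathbb C^*$ would give $f_n$ a second attracting cycle, by (5) in Case H. This contradicts $(\dagger)$. In Case H, (F6) and $(\dagger)$ also show that $0$ is not attracting and that $v(a_0)$ is not attracted to $\infty$.

In Case P we have $v(a)\notin\mathcal F_a$ by definition, and the functions $a\mapsto T_a^k(v(a))$ form a normal family.

In Case H apply Lemma 4 successively to the functions $L_a^k(c_2(a))$. Either the orbit of $v(a)$ lands on $\partial W_a$ for all $a$, or it stays in $W_a$ for all $a$. In the second case the functions $h_a^k(v(a))$ omit a fixed disc contained in all $A_a$, so they form a normal family. They also omit $\infty$. By Hurwitz's theorem, if they tended to $\infty$ at one parameter, they would do so at $a_0$. So $v(a)\notin\mathcal F_a$.

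**Step 2. At $a_0$ there is no indifferent free cycle.**

Suppose there is one. We first show that its multiplier is non-constant on some local branch of the curve of periodic points.

In Case P, a constant multiplier would persist by algebraic continuation to large $a$. There only one critical orbit is bounded, so the Fatou–Shishikura inequality allows no second non-repelling cycle in $\mathbb C$. For the fixed point $0$ of $h$, use (2).

For a cycle of $h$ in $\mathbb C^*$ we use Shishikura's perturbation [Sh1]. Take a disc $O\Subset A$ and a smooth function $\xi:\hat{\mathbb C}\to\mathbb C$ that is holomorphic outside $O$. Require $\xi(0)=0$, and $\xi=0$, $\xi'=-1$ on the cycle. For small $\varepsilon>0$ the map $\eta=\mathrm{id}+\varepsilon\xi$ is quasiconformal. The cycle is attracting for $\eta h$, and the multiplier at $\infty$ is unchanged.

An orbit of $\eta h$ passes at most once through the region where $\eta h$ is not holomorphic, since it then lands in $A$. So there is an invariant Beltrami form $\mu$, of size $O(\varepsilon)$, supported on the points of $W$ whose orbits enter $A$.

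Pull $\eta^*\mu$ back to $B$ by $\pi(\phi+\tau)$, and extend it by zero. This form is invariant under $f_{a_0}$. Integrating it conjugates $f_{a_0}$ to some $f_{a'}$, with $a'\to a_0$ as $\varepsilon\to0$. The conjugacy induces maps $\chi_+$ and $\chi_-$ of the attracting and repelling cylinders. They are close to the identity, and their Beltrami forms are $\eta^*\mu$ and $\mu$.

Hence $\chi_+=s\,\chi_-\eta$ for a constant $s$, and
$$h_{a'}=\chi_+h\chi_-^{-1}=s\,\chi_-(\eta h)\chi_-^{-1}.$$
Since $\chi_-$ is conformal near $\infty$, comparing multipliers there gives $s=1$. So $h_{a'}$ has an attracting cycle of the same period close to the given one. The multiplier is therefore non-constant.

In all cases we get a holomorphic disc of parameters on which the cycle moves holomorphically and is attracting in some places and repelling in others. Where it is attracting, it attracts $v$, and the orbit of $v$ is infinite. By the normality in Step 1, the orbit of $v$ converges to the cycle on the whole disc. Where the cycle is repelling, this orbit must land on it. That happens for uncountably many parameters, so one landing relation holds identically. This is a contradiction.

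**Step 3. At $a_0$ the set $J$ carries an invariant line field.**

We construct a holomorphic motion of $\mathcal F_a$ over $\mathcal D$ that respects the dynamics and is conformal in the dynamical variable.

In Case P, start with the Böttcher coordinate on the basin of infinity, and with the Fatou coordinate on $\Pi$ normalized at $f(c_1)$. In Case H, start with the motion of $A$ induced by the Böttcher coordinate, and with the linearizing coordinate on $D$ normalized at $v_1$.

By Step 1, each singular value either follows this motion or stays outside $\mathcal F_a$. So the motion lifts to all iterated preimages. In Case H the lifting is justified as follows. The maps $f_a$ have no critical relations on $\mathcal D$, so they are conjugate by a holomorphic motion [MS, §7]. Hence $h_a=\chi_{+,a}\,h_{a_0}\,\chi_{-,a}^{-1}$, with homeomorphisms $\chi_{\pm,a}$ depending continuously on $a$. Lifting by $h_a$ thus reduces to lifting by the fixed map $h_{a_0}$.

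By Steps 1 and 2, Proposition 6 applies at $a_0$. So $\mathcal F_{a_0}$ is dense, and the $\lambda$-lemma extends the motion to quasiconformal conjugacies of the sphere. These are not all conformal. In Case P the fixed point index $a^{-2}$ is not constant, and in Case H the multiplier $\rho(a)$ is not constant. The Beltrami form of a non-conformal conjugacy gives the line field.

**Step 4. Contradiction.**

By Step 3, $J$ has positive area. Proposition 6 gives a quadratic-like restriction whose Julia set $X$ absorbs almost all of $J$. So $X$ carries an invariant line field.

By (5) in Case H, and directly in Case P, this map is conformally conjugate to a limit of quadratic-like restrictions of iterates of $f_n$. Their domains stay away from $0$. By $(\dagger)$ their critical points leave these domains, so their Julia sets are disconnected. This contradicts (F4).

Thus every interior point of $\mathcal C^\tau$ is persistent. Together with Theorem 1 this gives $\mathcal C^\tau\subset\liminf\mathcal C_{\lambda_n}$ and $\limsup\partial\mathcal C_{\lambda_n}\subset\partial\mathcal C^\tau$. Both Hausdorff limits follow. ∎

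**Proof of Corollary 3.** By hypothesis $\operatorname{Re}\frac1{1-\lambda_n}\ge\frac12+\varepsilon$ for some $\varepsilon>0$. If this quantity is bounded along a subsequence, then a further subsequence of $(\lambda_n)$ or of $(\overline{\lambda_n})$ has a phase $\tau$ with $\operatorname{Im}\tau>0$. Theorem 2 applies.

Otherwise it tends to $+\infty$, and we claim that $\mathcal C_{\lambda_n}\to\mathcal C_1$. The proof of Theorem 1 with $k=0$ gives its two inclusions with $\mathcal C_1$ in place of $\mathcal C^\tau$. The proof of persistence in Case P does not use the phase.

In Case H the convergence $f_n\to f_{a_0}$ is horocyclic, and $f_{a_0}$ has no critical point in its Julia set. So $J(f_n)\to J(f_{a_0})$ by [Mc2, Theorem 9.1]. For large $n$, both critical orbits of $f_n$ then enter the same Fatou component. This contradicts $(\dagger)$. ∎
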